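\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{upgreek}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\IIIo}{\ensuremath{\mathrm{III}_0}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

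\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Type $\mathrm{III}_0$ factors admitting no compact quantum group structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the flow of weights of the von Neumann algebra $L^\infty(\bG)$ of a compact quantum group obeys a recurrence condition, and deduce that continuum many injective factors of type $\mathrm{III}_0$ are not of the form $L^\infty(\bG)$. One of them has as its flow of weights the time shift of the simple random walk on $\bZ^2$. This answers a question of Krajczok and So{\l}tan in the negative. We also determine, from the eigenvalues of the operators $\uprho_\alpha$ alone, when $L^\infty(\bG)$ is semifinite and when it is of type III.
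\end{abstract}

\maketitle

\section*{Introduction}

A comultiplication puts constraints on the operator algebra which carries it, and many familiar algebras are known not to be algebras of functions on any compact quantum group. Early examples can be found in \cite{sol}. The Toeplitz algebra was excluded in \cite{disk}. Chirvasitu, Krajczok and So{\l}tan then showed in \cite[Section 3]{cks} that the same holds for every infinite-dimensional extension of a non-zero finite direct sum of elementary \cst-algebras by a commutative unital one.

The corresponding problem for injective factors with separable predual was taken up by Krajczok and So{\l}tan in \cite{ks}. They proved that no factor of type I is of the form $L^\infty(\bG)$ for a non-trivial compact quantum group $\bG$. On the other hand, the injective factor of type $\mathrm{II}_1$ comes from amenable discrete groups, the one of type $\mathrm{II}_\infty$ was realized in \cite{kw}, and those of type $\mathrm{III}_\lambda$ with $0<\lambda\le1$ were realized in \cite{ks}. This leaves type \IIIo, where the injective factors correspond bijectively to properly ergodic flows. Uncountably many of them are realized in \cite{ks}, and \cite[Question 5.30(3)]{ks} asks whether all of them can be.

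In this paper we show that the answer is no. Call a set in a flow \emph{thin} if the measure of those of its points which come back to it at some time between $t$ and $2t$ tends to zero as $|t|\to\infty$. Section \ref{se:prel} makes this precise and collects what we need about flows of weights. The main result of Section \ref{se:spec} is Theorem \ref{th:tight}, which characterizes the semifinite direct summands of $L^\infty(\bG)$ in two ways. It implies that \emph{the flow of weights of a type III summand of $L^\infty(\bG)$ has no thin set of positive measure} (Corollary \ref{co:nothin}). It also gives a criterion for the type of $L^\infty(\bG)$ in terms of representations of $\bG$ (Corollary \ref{co:type}). Neither injectivity nor separability is assumed here. In Section \ref{se:ex} we exhibit properly ergodic flows which do have thin sets. They can be built over any ergodic non-singular transformation of a non-atomic space, and the time shift of the planar random walk is one of them. The corresponding factors are not even direct summands of any $L^\infty(\bG)$ (Theorem \ref{th:main}).

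The method comes from \cite[Section 3]{cks}. There the modular group of the Haar measure is implemented by an operator, and matrix elements of representations move the spectral subspaces of that operator by fixed amounts. A contradiction arises because unitarity forces a movement for which the spectrum has no room. For an algebra of type III the implementing operator lives in the continuous core, and matrix elements move the center of the core along the flow of weights. The lack of room is now caused by long gaps between return times. To exploit it we use the orthogonality relations, which say that the displacement is a difference of two \emph{independent} quantities.

Two further debts should be recorded. The first two identities in Lemma \ref{le:marg} are counterparts, for the modular group, of computations by which Krajczok \cite[Section 2]{kra} proved that a second countable compact quantum group with inner scaling automorphisms is of Kac type. Secondly, the existence of a thin set is essentially property B of Joi\c{t}a and Munteanu \cite{jm}, which is modeled on Krieger's property A \cite{kri72}. In those papers such conditions serve to show that a system is not of product type. Our result says that compact quantum groups are subject to the same obstruction, although their Haar measures come with no product structure. For restrictions of a different kind on the flows associated with Bernoulli shifts see \cite{bv}.

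We use \cite{nt} as a reference for compact quantum groups and \cite{tak2,tak3} for von Neumann algebras. The Haar measure of $\bG$ is denoted by $h$, and $L^\infty(\bG)$ is the von Neumann algebra generated in the GNS representation of $h$. We write $\Irr(\bG)$ for the set of classes of irreducible unitary representations of $\bG$, and $\cZ(\cM)$ for the center of a von Neumann algebra $\cM$.

\section{Preliminaries}\label{se:prel}

In this section $\cM$ is a von Neumann algebra with a faithful normal state $h$. We denote the modular group of $h$ by $(\sigma_t)_{t\in\bR}$ and its fixed point algebra by $\cM^\sigma$.

\subsection{The flow of weights}\label{subse:flow}

Let $\cN=\cM\rtimes_\sigma\bR$, let $(\theta_s)_{s\in\bR}$ be the dual action and put $\cC=\cZ(\cN)$. The pair $(\cC,\theta)$ is the \emph{flow of weights} of $\cM$ (\cite{ct}). We will rely on the following standard facts.
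\begin{itemize}
\item Up to isomorphism, $(\cC,\theta)$ does not change if $h$ is replaced by another normal semifinite faithful weight. We have $\cN^\theta=\cM$ and $\cC^\theta=\cZ(\cM)$, and for a projection $z\in\cZ(\cM)$ the flow of weights of $z\cM$ is $(z\cC,\theta)$ (\cite[Chapters X and XII]{tak2}).
\item $\cM$ is semifinite if and only if $\sigma$ is implemented by a strongly continuous one-parameter group of unitaries in $\cM$ (\cite[Theorem VIII.3.14]{tak2}).
\item Every properly ergodic (i.e.~ergodic and not essentially transitive) non-singular flow on a standard measure space is the flow of weights of a unique injective factor with separable predual, and this factor is of type \IIIo{} (\cite{kri76,con}, \cite[Chapter XVIII]{tak3}).
\end{itemize}

We let $\cN$ act on $L^2(\cM)\otimes L^2(\bR)$ and apply the Fourier transform in the second leg of the usual construction. Then $\cN$ is generated by $\I\otimes L^\infty(\bR)$ and a copy $\{\widetilde{x}:x\in\cM\}$ of $\cM$. If $q$ is the operator of multiplication by the variable on $L^2(\bR)$, the unitaries $D^{it}=\I\otimes e^{itq}$ satisfy
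\[
D^{it}\,\widetilde{x}\,D^{-it}=\widetilde{\sigma_t(x)},\qquad x\in\cM,\ t\in\bR.
\]
Write $(\Sigma_cf)(s)=f(s-c)$ for $f\in L^2(\bR)$. The dual action is $\theta_s=\Ad(\I\otimes\Sigma_s)$, so that $\theta_s(D^{it})=e^{-ist}D^{it}$. We say that $u\in\cM$ has \emph{frequency} $c\in\bR$ if $\sigma_t(u)=e^{ict}u$ for all $t$. In that case
\[
\widetilde{u}=u\otimes\Sigma_c.
\]
In particular $\widetilde{z}=z\otimes\I$ for $z\in\cZ(\cM)$, and we denote this element of $\cC$ simply by $z$.

The algebra
\[
\cA=\cM^\sigma\vtens L^\infty(\bR)
\]
is contained in $\cN$. Every element of $\cN$ lies in $\cM\vtens\cB(L^2(\bR))$ and is fixed by the automorphisms $\sigma_t\otimes\Ad(e^{-itq})$. Hence an element of $\cN$ commuting with $\I\otimes L^\infty(\bR)$ belongs to $\cA$, and so $\cC\subset\cA$.

For $f\in L^1(\bR)$ we write $h\otimes f$ for the tensor product of $h$ with integration against $f$. The tensor product of $h$ with Lebesgue measure is a normal semifinite faithful $\theta$-invariant trace on $\cA$, which we call $\tr$. We fix once and for all a strictly positive probability density $\kappa$ on $\bR$ and set
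\[
m=h\otimes\kappa.
\]
This is a faithful normal tracial state on $\cA$.

\begin{lemma}\label{le:eigen}
Let $u\in\cM$ have frequency $c$. Then
\begin{enumerate}
\item\label{eigen1} for $x\in\cA$ the element $\widetilde{u}^*x\widetilde{u}=(u^*\otimes\I)\theta_{-c}(x)(u\otimes\I)$ belongs to $\cA$,
\item\label{eigen2} for positive $x\in\cA$ we have $\tr(\widetilde{u}^*x\widetilde{u})=e^{-c}\tr\bigl(x^{1/2}(uu^*\otimes\I)x^{1/2}\bigr)$,
\item\label{eigen3} for $x\in\cC$ we have $m\bigl((u^*u\otimes\I)\theta_c(x)\bigr)=e^{-c}m\bigl((uu^*\otimes\I)x\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\ref{eigen1}) follows from $\widetilde{u}=u\otimes\Sigma_c$ and $u^*\cM^\sigma u\subset\cM^\sigma$. The KMS condition gives $h(u^*yu)=e^{-c}h(uu^*y)$ for $y\in\cM$, and therefore
\begin{equation}\label{eq:kms}
(h\otimes f)\bigl((u^*\otimes\I)x(u\otimes\I)\bigr)=e^{-c}(h\otimes f)\bigl((uu^*\otimes\I)x\bigr),\qquad x\in\cA,\ f\in L^1(\bR).
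\end{equation}
To obtain (\ref{eigen2}), apply this to $\theta_{-c}(x)$, use the trace property of $h\otimes f$ on $\cA$, let $f\ge0$ increase to $1$ and recall that $\tr$ is $\theta$-invariant. Finally, if $x\in\cC$ then $\theta_c(x)$ commutes with $\widetilde{u}$, so by (\ref{eigen1})
\[
(u^*u\otimes\I)\theta_c(x)=\widetilde{u}^*\theta_c(x)\widetilde{u}=(u^*\otimes\I)x(u\otimes\I).
\]
Thus (\ref{eigen3}) is \eqref{eq:kms} with $f=\kappa$.
\end{proof}

\subsection{Thin projections}\label{subse:thin}

The next definition makes sense for any continuous action $\theta$ of $\bR$ on a commutative von Neumann algebra $\cC$.

\begin{definition}\label{def:thin}
For a projection $e\in\cC$ and $t\ne0$ let
\[
e[t]=\bigvee\bigl\{\theta_s(e):s\text{ lies in the closed interval with endpoints }t\text{ and }2t\bigr\}.
\]
We call $e$ \emph{thin} if $e\cdot e[t]\to0$ in the $\sigma$-weak topology as $|t|\to\infty$.
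\end{definition}

For the flow of weights of $\cM$, thinness of $e$ is equivalent to the convergence to zero of
\begin{equation}\label{eq:eps}
\varepsilon_e(R)=\sup_{|t|\ge R}m\bigl(e\cdot e[t]\bigr)
\end{equation}
as $R\to\infty$.

\begin{lemma}\label{le:union}
If $e$ is thin and $F\subset\bR$ is finite then $e_F=\bigvee_{s\in F}\theta_s(e)$ is thin.
\end{lemma}

\begin{proof}
We have
\[
e_F\cdot e_F[t]\le\sum_{s,s'\in F}\theta_s\bigl(e\cdot\theta_{s'-s}(e[t])\bigr).
\]
Once $|t|\ge3|s'-s|$, the interval with endpoints $t$ and $2t$, translated by $s'-s$, lies between $2t/3$ and $8t/3$. Then $\theta_{s'-s}(e[t])\le e[2t/3]+e[4t/3]$, so each of the finitely many summands tends to zero.
\end{proof}

We also need to recognize semifinite summands of $\cM$ inside $\cC$. The following facts are standard (cf.~\cite[Theorem XII.1.1]{tak2}), but we prove them in the form in which they will be used.

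\begin{lemma}\label{le:semi}
Let $z\in\cZ(\cM)$ be a projection.
\begin{enumerate}
\item\label{semi1} If $z\cM$ is semifinite then $z$ is the supremum of an increasing sequence of thin projections in $\cC$.
\item\label{semi2} If there is a non-zero positive $w\in z\cC$ with $\tr(w)<\infty$ then $z\cM$ has a non-zero semifinite direct summand.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{semi1}) Let $\sigma$ be implemented on $z\cM$ by a strongly continuous group $(v_t)_{t\in\bR}$ of unitaries of $z\cM$. These belong to $\cM^\sigma$, so $(v_t^*\otimes\I)D^{it}$ is a one-parameter unitary group in $z\cC$. Write it as $e^{itk}$. Then $\theta_s(k)=k-s$. The spectral projection of $k$ for $[-n,n]$ is therefore orthogonal to its image under $\theta_s$ whenever $|s|>2n$. These projections are thin and increase to $z$.

(\ref{semi2}) The element $g=\int_{\bR}\theta_s(w)\,ds$ satisfies $m(g)=\tr(w)$. Hence it is a non-zero $\theta$-invariant positive element of $L^1(\cC,m)$, supported by $z$. Choose a non-zero spectral projection $z_0\le z$ of $g$ on which both $g$ and $g^{-1}$ are bounded. Then $z_0\in\cC^\theta=\cZ(\cM)$, and the elements
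\[
g_r=\int_{-\infty}^r\theta_s(z_0g^{-1}w)\,ds,\qquad r\in\bR,
\]
increase from $0$ to $z_0$ and satisfy $\theta_s(g_r)=g_{r+s}$. Let $f_r$ be the spectral projection of $g_r$ for $(\frac12,\infty)$. The family $f_r=\theta_r(f_0)$ is strongly continuous and increases from $0$ to $z_0$. Consequently $v_t=\int e^{itr}\,df_r$ is a one-parameter unitary group in $z_0\cC$ with $\theta_s(v_t)=e^{-ist}v_t$. Now $v_t^*D^{it}$ is $\theta$-invariant, so it is a strongly continuous group of unitaries of $z_0\cM$. It implements $\sigma$ on $z_0\cM$, which is therefore semifinite.
\end{proof}

\section{Modular spectra and semifiniteness}\label{se:spec}

From now on $\bG$ is a compact quantum group, and the notation of Section \ref{se:prel} refers to $\cM=L^\infty(\bG)$ with its Haar measure $h$.

For $\alpha\in\Irr(\bG)$ choose a unitary representative $U^\alpha$ and an orthonormal basis in which the canonical positive operator $\uprho_\alpha$ is diagonal, with entries $\uprho_{\alpha,i}$. Put $d_\alpha=\Tr(\uprho_\alpha)=\Tr(\uprho_\alpha^{-1})$. When only one class is under discussion we drop the index $\alpha$ and write
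\[
a_j=\frac{\uprho_j}{d},\qquad b_i=\frac{\uprho_i^{-1}}{d},\qquad c_{ij}=\log(\uprho_i\uprho_j).
\]
Both $(a_j)$ and $(b_i)$ are probability vectors, and $a_je^{-c_{ij}}=b_i$. By \cite[Sections 1.4 and 1.7]{nt} the matrix element $U_{ij}$ has frequency $c_{ij}$, and
\begin{equation}\label{eq:orth}
h(U_{ij}^*U_{ij})=b_i.
\end{equation}

Given a projection $z\in\cZ(\cM)$, we define a positive measure on $\bR$ by
\[
\mu_\alpha^z=\sum_{i,j}a_j\,h(zU_{ij}^*U_{ij})\,\delta_{c_{ij}}.
\]
Its total mass is $h(z)$. For $z=\I$ it is the probability measure
\begin{equation}\label{eq:mu}
\mu_\alpha=\frac{1}{d_\alpha^2}\sum_{i,j}\frac{\uprho_{\alpha,j}}{\uprho_{\alpha,i}}\,\delta_{\log(\uprho_{\alpha,i}\uprho_{\alpha,j})},
\end{equation}
which depends only on the eigenvalues of $\uprho_\alpha$. Recall that a family of finite measures on $\bR$ is \emph{tight} if the mass outside $[-R,R]$ tends to zero uniformly as $R\to\infty$. The goal of this section is

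\begin{theorem}\label{th:tight}
For a central projection $z\in L^\infty(\bG)$ the following are equivalent:
\begin{enumerate}
\item\label{t1} $zL^\infty(\bG)$ is semifinite,
\item\label{t2} $z$ is the supremum of an increasing net of thin projections in the flow of weights of $L^\infty(\bG)$,
\item\label{t3} the family $\{\mu^z_\alpha\}_{\alpha\in\Irr(\bG)}$ is tight.
\end{enumerate}
\end{theorem}

The proof needs some groundwork. Fix $\alpha\in\Irr(\bG)$ and define normal positive functionals on $\cC$ by
\[
m_{ij}(x)=a_j\,m\bigl((U_{ij}^*U_{ij}\otimes\I)x\bigr),\qquad x\in\cC.
\]
Thus $\mu^z_\alpha=\sum_{i,j}m_{ij}(z)\delta_{c_{ij}}$.

\begin{lemma}\label{le:marg}
For all $x\in\cC$ and all indices we have
\begin{align}
\sum_im_{ij}(x)&=a_j\,m(x),\label{eq:col}\\
\sum_jm_{ij}\bigl(\theta_{c_{ij}}(x)\bigr)&=b_i\,m(x),\label{eq:row}\\
m_{ij}(\I)&=a_jb_i.\label{eq:ind}
\end{align}
\end{lemma}

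\begin{proof}
The first identity follows from $\sum_iU_{ij}^*U_{ij}=\I$, and the third is \eqref{eq:orth}. By Lemma \ref{le:eigen}(\ref{eigen3}),
\[
m_{ij}\bigl(\theta_{c_{ij}}(x)\bigr)=b_i\,m\bigl((U_{ij}U_{ij}^*\otimes\I)x\bigr),
\]
so the second follows from $\sum_jU_{ij}U_{ij}^*=\I$.
\end{proof}

The lemma describes a random jump along the flow of weights, of length $c_{ij}$, between two points which both have distribution $m$. The index $j$ is independent of one of these points, the index $i$ is independent of the other, and $i$ and $j$ are independent of each other. We now show that, with a definite probability, one of the two indices alone determines the length of the jump up to a factor of $2$. This makes long jumps from a thin set to itself improbable, uniformly in $\alpha$.

\begin{proposition}\label{pr:jump}
Let $z\in\cZ(\cM)$ and $e\in\cC$ be projections with $e\le z$. For every $\alpha\in\Irr(\bG)$, every $R>0$ and every integer $n\ge1$ we have
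\begin{equation}\label{eq:jump}
\mu_\alpha^z\bigl(\bR\setminus[-R,R]\bigr)\le\frac1n+2(n-1)\,\varepsilon_e(R/2)+2m(z-e),
\end{equation}
where $\varepsilon_e$ is defined by \eqref{eq:eps}.
\end{proposition}

\begin{proof}
Since $z$ is $\theta$-invariant, for each $c\in\bR$ we have
\[
z\le e\,\theta_c(e)+(z-e)+\theta_c(z-e).
\]
Take $c=c_{ij}$, apply $m_{ij}$ and sum over the pairs with $|c_{ij}|>R$. By \eqref{eq:col} and \eqref{eq:row} each of the last two terms contributes at most $m(z-e)$. It remains to prove that
\begin{equation}\label{eq:jump2}
\sum_{|c_{ij}|>R}m_{ij}\bigl(e\,\theta_{c_{ij}}(e)\bigr)\le\frac1n+2(n-1)\,\varepsilon_e(R/2).
\end{equation}

Put $\xi_j=\log\uprho_j$ and $\eta_i=-\log\uprho_i$, so that $c_{ij}=\xi_j-\eta_i$. For $1\le k\le n-1$ let $p_k$ be the smallest $p$ such that the probability measure $\sum_ib_i\delta_{\eta_i}$ gives mass at least $k/n$ to $(-\infty,p]$. Each connected component of $\bR\setminus\{p_1,\dotsc,p_{n-1}\}$ then has mass at most $1/n$. Say that a point $p$ \emph{separates} the pair $(i,j)$ if it lies in the closed interval with endpoints $\eta_i$ and $\xi_j$.

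If no $p_k$ separates $(i,j)$, then $\eta_i$ lies in the same component as $\xi_j$. By \eqref{eq:ind} all such pairs together contribute at most $\sum_ja_j\cdot\frac1n=\frac1n$ to the left hand side of \eqref{eq:jump2}.

Now fix $p=p_k$ and consider the pairs with $|c_{ij}|>R$ which are separated by $p$. For these the two terms of
\[
c_{ij}=(\xi_j-p)+(p-\eta_i)
\]
do not have opposite signs. We distinguish two cases.

Suppose first that $|\xi_j-p|\ge|p-\eta_i|$, and put $t_j=\xi_j-p$. Then $c_{ij}$ lies between $t_j$ and $2t_j$, so $|t_j|>R/2$ and $e\,\theta_{c_{ij}}(e)\le e\cdot e[t_j]$. The last projection does not depend on $i$. By \eqref{eq:col} the pairs of this kind contribute at most
\[
\sum_{j:\,|t_j|>R/2}\ \sum_im_{ij}\bigl(e\cdot e[t_j]\bigr)=\sum_{j:\,|t_j|>R/2}a_j\,m\bigl(e\cdot e[t_j]\bigr)\le\varepsilon_e(R/2).
\]

In the remaining case put $s_i=\eta_i-p$. Then $-c_{ij}$ lies between $s_i$ and $2s_i$, so $|s_i|>R/2$ and
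\[
e\,\theta_{c_{ij}}(e)=\theta_{c_{ij}}\bigl(e\,\theta_{-c_{ij}}(e)\bigr)\le\theta_{c_{ij}}\bigl(e\cdot e[s_i]\bigr).
\]
By \eqref{eq:row} these pairs contribute at most
\[
\sum_{i:\,|s_i|>R/2}\ \sum_jm_{ij}\bigl(\theta_{c_{ij}}(e\cdot e[s_i])\bigr)=\sum_{i:\,|s_i|>R/2}b_i\,m\bigl(e\cdot e[s_i]\bigr)\le\varepsilon_e(R/2).
\]
Summing over $k$ gives \eqref{eq:jump2}.
\end{proof}

In the other direction, if a fixed proportion of the jumps stays bounded then there is a semifinite summand. We prove this by the Alaoglu--Birkhoff method of minimizing a Hilbert space norm over an invariant convex set.

\begin{proposition}\label{pr:average}
Let $z\in\cZ(\cM)$ be a projection, and suppose that there are $R,\delta>0$ such that
\[
\mu^z_\alpha\bigl([-R,R]\bigr)\ge\delta,\qquad\alpha\in\Irr(\bG).
\]
Then $z\cM$ has a non-zero semifinite direct summand.
\end{proposition}

\begin{proof}
Let $V\in\cB(H_V)\otimes\cM$ be a finite-dimensional unitary representation of $\bG$, and let $\widetilde{V}$ be its image in $\cB(H_V)\otimes\cN$. The formula
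\[
\Phi_V(x)=\frac{1}{\Tr(\uprho_V)}\bigl(\Tr(\uprho_V\,\cdot\,)\otimes\id\bigr)\bigl(\widetilde{V}^*(\I\otimes x)\widetilde{V}\bigr)
\]
defines a normal unital completely positive map on $\cN$ which depends only on the class of $V$. For $V=U^\alpha$ it reads
\[
\Phi_\alpha(x)=\sum_{i,j}a_j\,\widetilde{U}_{ij}^*\,x\,\widetilde{U}_{ij}.
\]
The operators $\uprho_V$ are compatible with direct sums and tensor products (\cite[Section 1.4]{nt}). Hence $\Phi_\beta\circ\Phi_\alpha$ is the map attached to the tensor product $U^\alpha_{13}U^\beta_{23}$, and so it is a convex combination of the maps $\Phi_\gamma$ with $\gamma\in\Irr(\bG)$.

By Lemma \ref{le:eigen} each $\Phi_\alpha$ maps $\cA$ into itself, and for positive $x\in\cA$
\begin{equation}\label{eq:trinv}
\tr\bigl(\Phi_\alpha(x)\bigr)=\sum_ib_i\sum_j\tr\bigl(x^{1/2}(U_{ij}U_{ij}^*\otimes\I)x^{1/2}\bigr)=\tr(x).
\end{equation}
Together with the Kadison--Schwarz inequality this gives $\tr(\Phi_\alpha(x)^2)\le\tr(x^2)$.

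Let $\chi$ be the indicator function of $[-R-1,R+1]$, put $x_0=z\otimes\chi$, and let $\cK\subset\cA$ be the $\sigma$-weakly closed convex hull of $\{\Phi_\alpha(x_0):\alpha\in\Irr(\bG)\}$. This set is $\sigma$-weakly compact and invariant under all $\Phi_\beta$. Every $x\in\cK$ satisfies $0\le x\le z$, because $z$ is central in $\cN$. It also satisfies $\tr(x)\le2R+2$, by \eqref{eq:trinv} and lower semicontinuity of $\tr$. Moreover
\[
\Phi_\alpha(x_0)=\sum_{i,j}a_j\,zU_{ij}^*U_{ij}\otimes\chi(\,\cdot+c_{ij}),
\]
and $\chi(\,\cdot+c_{ij})$ equals $1$ on $[0,1]$ whenever $|c_{ij}|\le R$. If $f$ is the indicator function of $[0,1]$, it follows that
\[
(h\otimes f)\bigl(\Phi_\alpha(x_0)\bigr)\ge\mu_\alpha^z\bigl([-R,R]\bigr)\ge\delta.
\]
So $h\otimes f\ge\delta$ on $\cK$, and in particular $0\notin\cK$.

The function $x\mapsto\tr(x^2)$ is finite, strictly convex and $\sigma$-weakly lower semicontinuous on $\cK$. It thus attains its minimum at exactly one point $w$. Since no $\Phi_\alpha$ increases this function, we have $\Phi_\alpha(w)=w$ for all $\alpha$. Therefore
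\[
\sum_{i,j}a_j\,[w,\widetilde{U}_{ij}]^*[w,\widetilde{U}_{ij}]
=\Phi_\alpha(w^2)-\Phi_\alpha(w)w-w\Phi_\alpha(w)+w^2
=\Phi_\alpha(w^2)-w^2.
\]
This is a positive element of $\cA$, and its trace is zero by \eqref{eq:trinv}. Hence $w$ commutes with every $\widetilde{U}^\alpha_{ij}$, and so with the whole copy of $\cM$ in $\cN$. As an element of $\cA$ it also commutes with $\I\otimes L^\infty(\bR)$. We have found a non-zero positive $w\in z\cC$ with $\tr(w)<\infty$, and Lemma \ref{le:semi}(\ref{semi2}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tight}]
The implication (\ref{t1})$\Rightarrow$(\ref{t2}) is Lemma \ref{le:semi}(\ref{semi1}).

Assume (\ref{t2}). The right hand side of \eqref{eq:jump} does not depend on $\alpha$, and it can be made as small as we like. Indeed, first choose a thin $e\le z$ with $m(z-e)$ small, then a large $n$, and finally $R$ so large that $n\,\varepsilon_e(R/2)$ is small. This proves (\ref{t3}).

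Assume (\ref{t3}), and let $z'\le z$ be the unit of the type III part of $z\cM$. The measures $\mu_\alpha^{z'}\le\mu_\alpha^z$ form a tight family, and each has total mass $h(z')$. If $z'$ were non-zero, Proposition \ref{pr:average} would produce a non-zero semifinite summand of $z'\cM$, which is absurd. So $z'=0$ and (\ref{t1}) holds.
\end{proof}

We draw two consequences. The first is the obstruction we are after, and its statement makes no reference to the comultiplication.

\begin{corollary}\label{co:nothin}
The flow of weights of a type III direct summand of $L^\infty(\bG)$ contains no non-zero thin projection.
\end{corollary}

\begin{proof}
Let $z_1\cM$ be of type III and let $e\in z_1\cC$ be thin. The projection $z=\bigvee_{s\in\bR}\theta_s(e)\le z_1$ is $\theta$-invariant, so it belongs to $\cZ(\cM)$. It is the supremum of the increasing net of projections $e_F$, which are thin by Lemma \ref{le:union}. By Theorem \ref{th:tight} the algebra $z\cM$ is semifinite. Hence $z=0$, and so $e=0$.
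\end{proof}

\begin{corollary}\label{co:type}
Let $\mu_\alpha$ be the measures \eqref{eq:mu}. Then $L^\infty(\bG)$ is semifinite if and only if the family $\{\mu_\alpha\}_{\alpha\in\Irr(\bG)}$ is tight. It is of type III if and only if
\[
\inf_{\alpha\in\Irr(\bG)}\mu_\alpha\bigl([-R,R]\bigr)=0\quad\text{for every }R>0.
\]
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:tight} with $z=\I$. If the infimum is positive for some $R$, then $\cM$ is not of type III by Proposition \ref{pr:average}. Conversely, if $z\cM$ is semifinite for some $z\ne0$, then by Theorem \ref{th:tight} there is an $R$ such that
\[
\mu_\alpha\bigl([-R,R]\bigr)\ge\mu^z_\alpha\bigl([-R,R]\bigr)\ge\tfrac12h(z)
\]
for all $\alpha$.
\end{proof}

\begin{remark}
The argument is quantitative. If $L^\infty(\bG)$ is of type III, then Corollary \ref{co:type} and \eqref{eq:jump} with $z=\I$ and $n=2$ give
\[
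\limsup_{|t|\to\infty}m\bigl(e\cdot e[t]\bigr)\ge m(e)-\tfrac34
\]
for every projection $e\in\cC$.
\end{remark}

\section{Flows built under a function}\label{se:ex}

In this section
\begin{itemize}
\item $T$ is an invertible, ergodic, non-singular transformation of a non-atomic standard probability space $(\Omega,\nu)$,
\item $r\colon\Omega\to\{1,2,3,\dotsc\}$ is a measurable function.
\end{itemize}
The \emph{flow built over $T$ under $r$} acts on the space
\[
Y=\bigl\{(\omega,y):\omega\in\Omega,\ 0\le y<r(\omega)\bigr\},
\]
equipped with the product of $\nu$ and Lebesgue measure. It increases $y$ at unit speed, with $(\omega,r(\omega))$ identified with $(T\omega,0)$. This flow is non-singular and ergodic, and its orbits are null because $\nu$ has no atoms. By \S\ref{subse:flow} it is the flow of weights of a unique injective factor of type \IIIo{} with separable predual. We denote that factor by $\cP(T,r)$.

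Put $r_0=0$, and for $k\ge1$
\[
r_k(\omega)=\sum_{j=0}^{k-1}r(T^j\omega),\qquad r_{-k}(\omega)=-\sum_{j=-k}^{-1}r(T^j\omega).
\]
These are the times at which the orbit of $(\omega,0)$ meets $\Omega\times\{0\}$. For $t>0$ let
\[
W_t=\bigl\{\omega\in\Omega:t/2\le|r_k(\omega)|\le3t\text{ for some }k\in\bZ\bigr\}.
\]
We will be interested in the condition
\begin{equation}\label{eq:cond}
\lim_{t\to\infty}\nu(W_t)=0.
\end{equation}
Here are two sources of examples.

\begin{example}\label{ex:walk}
The simple random walk on $\bZ^2$ is recurrent, so its path splits into independent, identically distributed excursions from the origin. Let $(\Omega,\nu)$ be the space of two-sided sequences of such excursions, $T$ the shift, and $r(\omega)$ the length of the excursion $\omega_0$. The resulting flow is the time shift on two-sided paths of the walk, suspended to continuous time.

We check \eqref{eq:cond}. Each of the sequences $(r_k)_{k\ge0}$ and $(-r_{-k})_{k\ge0}$ is distributed as the sequence of visiting times of the origin for the walk started there. So $\nu(W_t)\le2\beta(t)$, where $\beta(t)$ is the probability of a visit during $[t/2,3t]$. Let $\pi_n$ be the probability of a visit at time $n$. The Markov property at the first visit during $[t/2,3t]$ gives
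\[
\beta(t)\sum_{0\le n\le t}\pi_n\le\sum_{t/2\le n\le4t}\pi_n.
\]
We have $\pi_{2n+1}=0$ and $\pi_{2n}=16^{-n}\binom{2n}{n}^2$, which is comparable to $1/n$. Hence the right hand side is bounded and $\beta(t)=O(1/\log t)$.
\end{example}

\begin{example}\label{ex:any}
For an arbitrary $T$ as above, the function $r$ can be chosen so that \eqref{eq:cond} holds. This is Lemma \ref{le:roof} below.
\end{example}

We can now answer \cite[Question 5.30(3)]{ks}.

\begin{theorem}\label{th:main}
Suppose that $(T,r)$ satisfies \eqref{eq:cond}. Then there is no compact quantum group $\bG$ with $L^\infty(\bG)\cong\cP(T,r)$. More generally, if $\cQ$ is a non-zero semifinite von Neumann algebra, then $\cP(T,r)\vtens\cQ$ is not isomorphic to a direct summand of $L^\infty(\bG)$ for any compact quantum group $\bG$.

The injective factors of type \IIIo{} excluded in this way fall into continuum many isomorphism classes.
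\end{theorem}

\begin{remark}
Injectivity plays no part in the exclusion. The proof applies to every type III von Neumann algebra whose flow of weights has a non-zero thin projection.
\end{remark}

\begin{remark}
We do not obtain a description of all flows which arise from compact quantum groups. For instance, if a flow preserves a faithful normal state $\varphi$ and $e\ne0$ is a projection, then by the mean ergodic theorem
\[
\liminf_{t\to\infty}\varphi\bigl(e\cdot e[t]\bigr)\ge\lim_{t\to\infty}\frac1t\int_t^{2t}\varphi\bigl(e\,\theta_s(e)\bigr)\,ds\ge\varphi(e)^2>0.
\]
So Corollary \ref{co:nothin} does not exclude any such flow, and we do not know whether all of them occur.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $e\in L^\infty(Y)$ be the indicator function of $\Omega\times[0,1)$. Suppose that the flow takes a point $(\omega,y)$ of this set back into it at time $s$ or $-s$. Then $|s|$ is at distance less than $1$ from $|r_k(\omega)|$ for some $k$. If $s$ lies between $t$ and $2t$ and $|t|\ge2$, this forces $\omega\in W_{|t|}$. Thus $e\cdot e[t]$ is dominated by the indicator function of $W_{|t|}\times[0,1)$, and $e$ is thin by \eqref{eq:cond}.

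Compute the flow of weights of $\cP(T,r)\vtens\cQ$ using the tensor product of a state on $\cP(T,r)$ with a trace on $\cQ$. The result is $L^\infty(Y)\vtens\cZ(\cQ)$, with trivial action on the second leg. It contains the non-zero thin projection $e\otimes\I$. Since $\cP(T,r)\vtens\cQ$ is of type III, Corollary \ref{co:nothin} shows that it is not a direct summand of any $L^\infty(\bG)$.

It remains to count the factors. For $0<\lambda<1$ take a transformation $T_\lambda$ of Krieger type $\mathrm{III}_\lambda$, so that $L^\infty(\Omega)\rtimes_{T_\lambda}\bZ$ is a factor of type $\mathrm{III}_\lambda$. By Lemma \ref{le:roof} there is a function $r^\lambda$ such that $(T_\lambda,r^\lambda)$ satisfies \eqref{eq:cond}. For a flow built under a function, the crossed product $L^\infty(Y)\rtimes\bR$ is stably isomorphic to the crossed product $L^\infty(\Omega)\rtimes\bZ$ of the base. The number $\lambda$ is therefore determined by the flow of weights of $\cP(T_\lambda,r^\lambda)$, and these factors are pairwise non-isomorphic.
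\end{proof}

\begin{lemma}\label{le:roof}
For every invertible, ergodic, non-singular transformation $T$ of a non-atomic standard probability space $(\Omega,\nu)$ there is a measurable $r\colon\Omega\to\{1,2,3,\dotsc\}$ satisfying \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Choose measurable sets $\Omega=\Omega_0\supset\Omega_1\supset\dotsb$ with $\nu(\Omega_n)=2^{-n}$. Under our assumptions $T$ is conservative, so almost every orbit meets $\Omega_{n+1}$ at both positive and negative times. Hence there is an integer $L_n\ge1$ for which the set
\[
G_n=\bigl\{\omega:T^j\omega\in\Omega_{n+1}\text{ and }T^{-j'}\omega\in\Omega_{n+1}\text{ for some }1\le j,j'\le L_n\bigr\}
\]
has measure at least $1-2^{-n}$. Since $\nu$ is non-atomic and $T$ is non-singular, we can partition $\Omega_n\setminus\Omega_{n+1}$ into finitely many sets $A$, each so small that
\begin{equation}\label{eq:small}
\nu\Bigl(\,\bigcup_{|j|\le L_n}T^{-j}A\Bigr)\le2^{-n}.
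\end{equation}
List the sets obtained for all $n$ as $A_1,A_2,\dotsc$, in order of increasing $n$, and let $n(l)$ be the value of $n$ corresponding to $A_l$. Choose positive integers $g_l$ with
\[
g_l>6L_{n(l)}\,g_{l-1},\qquad l\ge2,
\]
and put $r=g_l$ on $A_l$. This defines $r$ almost everywhere.

Take $t\ge g_2$, let $l$ be the largest index with $g_l\le3t$, and write $n=n(l)$. Then $r>3t$ on $\Omega_{n+1}$. Suppose that $\omega\in W_t\cap G_n$, say $t/2\le|r_k(\omega)|\le3t$. None of the points $T^j\omega$ occurring in the sum defining $r_k(\omega)$ can lie in $\Omega_{n+1}$, so $|k|\le L_n$. One of the terms of that sum therefore lies in $[t/(2L_n),3t]$. Because
\[
g_{l-1}<\frac{g_l}{6L_n}\le\frac{t}{2L_n},
\]
this term equals $g_l$. In other words, $T^j\omega\in A_l$ for some $|j|\le L_n$. By \eqref{eq:small} we get
\[
\nu(W_t)\le\nu(\Omega\setminus G_n)+2^{-n}\le2^{1-n}.
\]
As $t\to\infty$ we have $l\to\infty$, hence $n\to\infty$, and \eqref{eq:cond} follows.
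\end{proof}

\end{document}
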